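\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*), ref=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ex}[1]{\operatorname{\mathbf E}\left[#1\right]}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\virt}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\prn}{p^{\mathrm{RN}}}
\newcommand{\pvc}{p^{\mathrm{VC}}}
\newcommand{\pres}{p^{\mathrm{res}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FPA}{\mathrm{FPA}}
\newcommand{\SPA}{\mathrm{SPA}}
\newcommand{\MYE}{\mathrm{MYE}}

\title{A Short Proof that the First-price Auction\\
is Approximately Optimal for Risk-averse Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
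\maketitle

We give a short proof of a theorem of Fu, Hartline, and Hoy: for two or
more agents with a common capacitated utility function and i.i.d.\
regular values, the first-price auction earns at least one fifth of the
optimal revenue.  The proof has two ingredients.  One is a lower bound
on an agent's utility, obtained by averaging a single incentive
constraint.  The other is a comparison with a second-price auction whose
reserve is uniformly random.  No structural description of optimal
mechanisms is needed.

\thispagestyle{empty}
\end{titlepage}

\section{Introduction}
\label{sec:intro}

We revisit the revenue of the first-price auction when agents are risk
averse.  \citet{FHH13} model risk aversion by a \emph{capacitated}
utility function, which equals the agent's wealth up to a capacity $C$
and is constant thereafter.  Their main theorem says that, with at least
two symmetric agents and regular values, the first-price auction is a
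$5$-approximation to the revenue-optimal mechanism.  The optimal
mechanism may depend on the value distribution and on $C$, while the
rules of the first-price auction depend on neither.  Our goal is a simple
proof of this theorem, under the same hypotheses and with the same
constant.

The difficulty lies in bounding the optimal revenue.  For capacitated
agents the allocation rule does not determine payments and need not be
monotone.  The original proof deals with this by imposing structure.  It
reduces to mechanisms that offer each type two prices, characterizes
their incentive constraints, replaces part of the allocation rule by a
convex function, justifies the replacement by an induction over Riemann
sums, and splits the resulting payment into three parts.  It then obtains
the first-price equilibrium from a payment identity for general
one-priced mechanisms.

We work with an arbitrary mechanism as it stands.  Revenue is at most the
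value allocated minus the agents' utilities, so we need a lower bound on
utility.  A risk-neutral agent's interim utility $U$ and allocation rule
$x$ satisfy $U' = x$.  For a capacitated agent, $U' \geq x - U/C$.  When
this inequality is integrated and averaged over a window of length $C$,
the term $U/C$ cancels.  To cope with a non-monotone $x$, we set aside the
outcomes in which the winner does not have the highest value; these are
worth at most the second-price revenue.  The rest of the allocation rule
lies below the efficient one, and so the extra revenue due to risk
aversion is bounded by a quantity that does not depend on the mechanism.

\paragraph{Summary of Results.}
We prove that the optimal revenue from $n \geq 2$ agents is at most
$1 + 2n/(n-1) \leq 5$ times the first-price revenue
(Theorem~\ref{thm:main}).  Consider two payment rules for the efficient
allocation: the risk-neutral one, and the one that charges the winner her
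value minus $C$.  Give each type the larger of her two expected payments,
and call the resulting revenue $B$.
\begin{itemize}
\item No mechanism earns more than $B$ plus twice the optimal
  risk-neutral revenue (Theorem~\ref{thm:upper}).
\item The first-price auction earns at least $B$ (Lemma~\ref{lem:fpa}).
\end{itemize}
Since $B$ is at least the second-price revenue, the Bulow--Klemperer
theorem finishes the argument.  All steps are proved below, including the
classical ones and the existence and uniqueness of the symmetric
equilibrium.

\paragraph{Related Work.}
The closest work is \citet{FHH13}, and we know of no other proof of their
theorem.  We keep their overall plan, which bounds the optimum by two
risk-neutral revenues and one further term and then applies
\citet{BK96}.  Two of our statements also have counterparts there.  For
two-priced mechanisms, our inequality~\eqref{eq:local} is one half of
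their Lemma~3.2.  Our Lemma~\ref{lem:fpa} and
Proposition~\ref{prop:unique} correspond to their Lemma~5.2(a) and
Proposition~5.3, which they derive from their payment identity and we
prove directly.  What is new is the route from~\eqref{eq:local} to the
revenue bound, in Section~\ref{sec:upper}.  \citet{FHL19} build on the
two-priced lemmas of \citet{FHH13} to analyze anonymous pricing for
capacitated agents.

The relation $U' = x - U/C$ is the envelope condition for agents with
constant absolute risk aversion when losers pay nothing
\citep[cf.][]{M83,MR84}.  Charging all winners other than the
highest-valued agent to the second-highest value is the idea behind the
lookahead auction of \citet{R01}.  Random reserves are a familiar tool in
prior-independent auction design \citep[e.g.,][]{DRY10}; ours appears only
in the analysis.  See \citet{H26} for a recent survey of the area.

\section{Preliminaries}
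\label{sec:prelim}

\paragraph{Risk-averse Agents.}
One item is for sale to $n \geq 2$ agents.  Their values are drawn
independently from a distribution $F$ on an interval $(\ell,h)$, where
$0 \leq \ell < h \leq \infty$, with positive density $f$.  The
distribution is \emph{regular}: the virtual value
$\virt(v) = v - (1-F(v))/f(v)$ is non-decreasing.  An agent with value $v$
who wins and pays $p$ has utility $u(v-p)$, where
\[
  u(z) = \min\{z, C\}
\]
and $C \in (0,\infty)$ is the common capacity.\footnote{With $C = \infty$
agents are risk neutral, and the guarantee is the classical one of
\citet{BK96}.}  Agents maximize expected utility.  This is the setting of
\citet[Section~5.2]{FHH13}.

\paragraph{Incentives.}
A mechanism collects reported values and chooses, possibly at random, at
most one winner and her payment.  As in \citet{FHH13}, losers pay nothing
and the winner pays at most her report.  Her payment may be negative, and
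the mechanism need not be symmetric.  It is \emph{Bayesian incentive
compatible} (BIC) if truthful reporting is a Bayes-Nash equilibrium (BNE).
For an agent in a BIC mechanism, $x(v)$ and $U(v)$ denote her probability
of winning and her expected utility when her value is $v$.  We set both to
zero on $(-\infty,\ell]$.  A winner's utility lies in $[0,C]$, so
\begin{equation}
\label{eq:range}
  0 \leq U(v) \leq C\,x(v).
\end{equation}

\paragraph{Auctions and Objectives.}
Let $\OPT$ be the supremum of expected revenue over BIC mechanisms.  In the
first-price auction the highest bidder wins and pays her bid, with ties
broken uniformly at random; $\FPA$ is its expected revenue in the symmetric
BNE.  The revenue of the second-price auction, $\SPA$, is the expected
second-highest value.

Let $G(v) = F(v)^{n-1}$ be the probability that $v$ is the highest value,
and let $W(v) = \int_0^v G(z) \dd z$.  Both functions vanish on
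$(-\infty,\ell]$.  The two payment rules from the introduction are
\[
  \prn(v) = v\,G(v) - W(v)
  \qquad\text{and}\qquad
  \pvc(v) = (v - C)\,G(v).
\]
The first is the expected payment of type $v$ in the second-price auction,
so $\prn \geq 0$ and $\SPA = n \Ex{\prn(v)}$.  Here and below, $v$ inside
an expectation is drawn from $F$.

\paragraph{Auction Theory for Risk-neutral Agents.}
Write $\virt^+ = \max\{\virt,0\}$ and $\MYE = n \Ex{\virt^+(v)\,G(v)}$.
This is the optimal revenue from risk-neutral agents.  We need two
classical facts about it.

\begin{lemma}[\citealp{M81,BK96}]
\label{lem:classical}
Suppose that $F$ has finite mean.
\begin{enumerate}
\item \label{part:myerson}
  Every measurable $y$ with $0 \leq y \leq G$, monotone or not, satisfies
  \[
    \Ex{v\,y(v) - \int_0^v y(z) \dd z} = \Ex{\virt(v)\,y(v)} \leq \MYE/n.
  \]
\item \label{part:bk}
  $\MYE \leq \frac{n}{n-1}\,\SPA$.
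\end{enumerate}
\end{lemma}

\begin{proof}
The equality in~\ref{part:myerson} is Fubini's theorem, and the inequality
holds because $\virt\,y \leq \virt^+ G$.  Taking $y = G$ and using
regularity gives $\SPA = \Ex{\max_{i \leq n} \virt(v_i)}$.  Since
$\Ex{\virt(v_n)} = \ell \geq 0$, Jensen's inequality in the variable $v_n$
yields
\[
  \SPA \geq \Ex{\max_{i<n} \virt^+(v_i)}
  = (n-1) \Ex{\virt^+(v)\,F(v)^{n-2}}
  \geq \frac{n-1}{n}\,\MYE. \qedhere
\]
\end{proof}

\section{An Upper Bound on the Optimal Revenue}
\label{sec:upper}

In this section we assume that $F$ has finite mean and prove the following
bound.

\begin{theorem}
\label{thm:upper}
$\OPT \leq 2\,\MYE + n \Ex{\max\{\prn(v), \pvc(v)\}}$.
\end{theorem}

We first bound an agent's utility from below.  We then bound the error
term that this will produce, and finally add up over the agents.

\subsection{Utility Lower Bound}

\begin{lemma}
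\label{lem:utility}
For every agent in a BIC mechanism and every value $v$,
\[
  U(v) \geq \frac1C \int_{v-C}^{v} \left( \int_r^v x(z) \dd z \right) \dd r.
\]
\end{lemma}

\begin{proof}
Let $0 < \eps \leq C$, and let type $z+\eps$ report $z$.  In an outcome
where type $z$ would win with utility $t \in [0,C]$, she gets
$\min\{t+\eps, C\} \geq t + \eps\,(1 - t/C)$.  In all other outcomes both
types get zero.  Incentive compatibility therefore gives
\begin{equation}
\label{eq:local}
  U(z+\eps) \geq U(z) + \eps \left( x(z) - U(z)/C \right).
\end{equation}
This also holds, trivially, for $z \leq \ell$.  By~\eqref{eq:range}
and~\eqref{eq:local}, $U$ is non-decreasing on $(-\infty,h)$ and
$U' \geq x - U/C$ almost everywhere.  The increment of a non-decreasing
function is at least the integral of its derivative.  As $U \geq 0$, it
follows that for every $r \in [v-C, v]$,
\[
  U(v) \geq \int_r^v x(z) \dd z + U(r) - \frac1C \int_{v-C}^v U(z) \dd z.
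\]
Average over $r \in [v-C,v]$.  The last two terms cancel.
\end{proof}

\subsection{A Random Reserve}

The error term will be the average of $W$ over the same window,
\[
  L(v) = \frac1C \int_{v-C}^{v} W(r) \dd r.
\]
We compare it with payments in a second-price auction with a reserve.
With reserve $r$, the allocation rule is $y = G \cdot \mathbf 1_{[r,\infty)}$.
The expected payment $v\,y(v) - \int_0^v y$ equals $\prn(v) + W(r)$ if
$v \geq r$, and zero otherwise.  When $r$ is uniform on $[0,C]$, the
expected payment is thus
\[
  \pres(v) = \frac1C \int_0^{\min\{v,C\}} \left( \prn(v) + W(r) \right) \dd r.
\]
Lemma~\ref{lem:classical}\ref{part:myerson}, applied for each $r$, shows
that
\begin{equation}
\label{eq:reserve}
  n \Ex{\pres(v)} \leq \MYE.
\end{equation}

\begin{lemma}
\label{lem:reserve}
For every value $v$, we have
$\prn(v) + L(v) \leq \pres(v) + \max\{\prn(v), \pvc(v)\}$.
\end{lemma}

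\begin{proof}
If $v \leq C$, then $L(v) = \frac1C \int_0^v W(r) \dd r \leq \pres(v)$.  If
$v > C$, shift the window $[v-C,v]$ down to $[0,C]$.  To the left of $v$
the slope of $W$ is at most $G(v)$, so
\[
  L(v) \leq \frac1C \int_0^C W(r) \dd r + (v-C)\,G(v)
  = \pres(v) - \prn(v) + \pvc(v). \qedhere
\]
\end{proof}

\subsection{Revenue Decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a BIC mechanism.  Given that agent $i$ has value $v$, let $y_i(v)$ be
the probability that she both wins and has the highest value; set
$y_i = 0$ on $(-\infty,\ell]$.  Then $y_i \leq x_i$ and $y_i \leq G$.
Hence $\int_r^v x_i \geq \int_0^v y_i - W(r)$ for every $r \leq v$, and
Lemma~\ref{lem:utility} gives
\[
  U_i(v) \geq \int_0^v y_i(z) \dd z - L(v).
\]
Since $u(z) \leq z$, the winner's payment is at most her value minus her
utility.  If she does not have the highest value, then her value is at most
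the second-highest.  The expected revenue is therefore at most
\begin{align*}
  \SPA + \sum_i \Ex{v\,y_i(v) - U_i(v)}
  &\leq \sum_i \Ex{v\,y_i(v) - \int_0^v y_i(z) \dd z}
        + n \Ex{\prn(v) + L(v)} \\
  &\leq \MYE + \MYE + n \Ex{\max\{\prn(v), \pvc(v)\}}.
\end{align*}
The last line applies Lemma~\ref{lem:classical}\ref{part:myerson} to the
sum, and Lemma~\ref{lem:reserve} and~\eqref{eq:reserve} to the other term.
\end{proof}

\section{The First-price Auction}
\label{sec:fpa}

It remains to show that the first-price auction collects the last term in
Theorem~\ref{thm:upper}.  In this section $F$ may have infinite mean.

\subsection{Equilibrium Payments}

\begin{lemma}
\label{lem:fpa}
In any symmetric BNE of the first-price auction, type $v$ wins with
probability $G(v)$, and her expected payment is at least
$\max\{\prn(v), \pvc(v)\}$.
\end{lemma}

\begin{proof}
Let $b$ be the common strategy, and let $x$ and $U$ be the resulting
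winning probability and utility.  Let $K$ be the distribution function of
an agent's bid.

\emph{There are no ties.}  Almost every type has $K(b(v)) > 0$.  Such a
type wins with positive probability, so she does not bid above her value.
A bid $\beta \in (\ell,v)$ therefore wins with probability at least
$G(\beta) > 0$, which shows that $U(v) > 0$ for every $v$.  If $K$ had an
atom at $b(v)$, then type $v$ would gain by bidding slightly more, since
her winning probability would jump.  So $K$ is continuous,
$x(v) = K(b(v))^{n-1}$, and $K(b(v))$ is uniformly distributed when
$v \sim F$.

\emph{The highest value wins.}  Type $v$ could bid $b(w)$ instead, so for
all values $v$ and $w$,
\begin{equation}
\label{eq:imitate}
  U(v) \geq \min\{\, U(w) + (v-w)\,x(w),\; C\,x(w) \,\}.
\end{equation}
Now let $w < v$.  Exchanging $v$ and $w$ in~\eqref{eq:imitate} and using
$U(v) \leq C\,x(v)$ gives
\begin{equation}
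\label{eq:slope}
  U(v) \leq U(w) + (v-w)\,x(v).
\end{equation}
If $x(w) > x(v)$, then both terms in the minimum in~\eqref{eq:imitate}
would exceed $U(v)$, the first by~\eqref{eq:slope} and the second because
$U(v) \leq C\,x(v)$.  Hence $K(b(v))$ is non-decreasing in $v$.  Being
uniformly distributed, it equals $F(v)$, and so $x = G$.

\emph{Payments.}  Sum~\eqref{eq:slope} over ever finer partitions of
$[w,v]$ and use $U(w) \leq C\,G(w)$ to get
\begin{equation}
\label{eq:fpa-utility}
  U(v) \leq C\,G(w) + \int_w^v G(z) \dd z
  \qquad \text{for } \ell < w \leq v.
\end{equation}
Taking $w \downarrow \ell$ and $w = v$ shows that
$U(v) \leq \min\{W(v), C\,G(v)\}$.  Finally, $b(v) \geq v - C$; otherwise a
slightly lower type $w$ could bid $b(v)$ and obtain
$C\,G(v) > C\,G(w) \geq U(w)$.  Thus $U(v) = (v - b(v))\,G(v)$, and the
expected payment is $v\,G(v) - U(v) \geq \max\{\prn(v), \pvc(v)\}$.
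\end{proof}

The revenue guarantee needs nothing more about the equilibrium.  For
completeness, we prove the following in Appendix~\ref{app:unique}.

\begin{proposition}
\label{prop:unique}
The first-price auction has exactly one symmetric BNE, namely
\[
  b(v) = v - \frac{U^*(v)}{G(v)},
  \qquad\text{where}\qquad
  U^*(v) = \min_{\ell \leq z \leq v}
  \left\{ C\,G(z) + \int_z^v G(t) \dd t \right\}.
\]
\end{proposition}

\subsection{Approximate Optimality}

\begin{theorem}[{\citealp[Theorem~5.5]{FHH13}}]
\label{thm:main}
Let $n \geq 2$ agents have a common capacity and i.i.d.\ regular values.
Then
\[
  \OPT \leq \left( 1 + \frac{2n}{n-1} \right) \FPA \leq 5\,\FPA.
\]
\end{theorem}

\begin{proof}
Let $B = n \Ex{\max\{\prn(v), \pvc(v)\}}$.  By Lemma~\ref{lem:fpa},
$\FPA \geq B \geq \SPA$.  If $F$ has infinite mean, then $B = \infty$ and
there is nothing to prove.  Otherwise, Theorem~\ref{thm:upper} and
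Lemma~\ref{lem:classical}\ref{part:bk} give
\[
  \OPT \leq B + 2\,\MYE
  \leq B + \frac{2n}{n-1}\,\SPA
  \leq \left( 1 + \frac{2n}{n-1} \right) \FPA. \qedhere
\]
\end{proof}

Unlike the original proof, this one does not pass through the
\emph{capacitated second-price auction}, which charges the winner the
larger of the second-highest value and her own value minus $C$.  That
auction takes a maximum in each outcome, whereas $B$ takes a maximum of
expected payments, and it can earn more than the first-price
auction.\footnote{For two agents with values uniform on $(0,1)$ and
$C = 1/2$, Proposition~\ref{prop:unique} gives $b(v) = v/2$ and
$\FPA = 1/3$, while the capacitated second-price auction earns $3/8$.  So
Corollary~5.4 of \citet{FHH13} does not hold as stated.  Their main theorem
is unaffected, as its proof needs only the weaker bound
$\FPA \geq \Ex{\max_i (v_i - C)^+}$.}

\section{Conclusions}
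\label{sec:conc}

The $5$-approximation follows from one local incentive constraint,
together with the fact that a winner without the highest value is worth at
most the second price.  The latter step is specific to selling a single
item.  The longer development of \citet{FHH13} has other consequences that
we do not reprove, including the form of the optimal mechanism and bounds
for downward-closed environments.

Section~\ref{sec:upper} uses little about the utility function.  For
constant absolute risk aversion, $u(z) = C\,(1 - e^{-z/C})$, we still have
$u(z) \leq z$ and~\eqref{eq:range}, and~\eqref{eq:local} holds with the
factor $\eps$ replaced by $u(\eps)$.  Since $u(\eps)/\eps \to 1$,
Theorem~\ref{thm:upper} holds for such agents as well, over the same class
of mechanisms.  Extending Theorem~\ref{thm:main} to them would require a
substitute for the bound $b(v) \geq v - C$.

\appendix

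\section{Proofs from Section~\ref{sec:fpa}}
\label{app:unique}

\noindent\textbf{Proposition~\ref{prop:unique} (Restatement).}
\emph{The first-price auction has exactly one symmetric BNE, namely
$b(v) = v - U^*(v)/G(v)$, where
$U^*(v) = \min_{\ell \leq z \leq v} \{ C\,G(z) + \int_z^v G \}$.}

\begin{proof}
\emph{Existence.}  The function $U^*$ is continuous, and
$0 < U^*(v) \leq \min\{C,\, v-\ell\}\,G(v)$.  So $b$ is continuous and
$\ell \leq b(v) < v$.  If type $v$ wins with probability $G(w)$ at price
$b(w)$, her expected utility is
\[
  \min\{\, U^*(w) + (v-w)\,G(w),\; C\,G(w) \,\}.
\]
This equals $U^*(v)$ when $w = v$, and we claim that it is never larger.
Let $z$ attain the minimum defining $U^*(v)$.  If $w \leq z$, then
$C\,G(w) \leq C\,G(z) \leq U^*(v)$.  If $w > z$, then, on either side of
$v$,
\[
  U^*(w) \leq C\,G(z) + \int_z^w G
  = U^*(v) + \int_v^w G
  \leq U^*(v) + (w-v)\,G(w).
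\]
This proves the claim.  It follows that $b$ is strictly increasing: if
$v < w$ and $b(w) \leq b(v)$, then type $v$ would strictly prefer winning
with probability $G(w)$ at price $b(w)$.  Thus, when the others follow $b$,
the bid $b(w)$ does win with probability $G(w)$, and no type gains by
moving to another bid in the range of $b$.  That range is the interval
$(\ell, \sup b)$.  Lower bids never win, and higher bids do no better than
$b(w)$ does in the limit $w \uparrow h$.

\emph{Uniqueness.}  Take any symmetric BNE.  By the proof of
Lemma~\ref{lem:fpa}, type $v$ bids $v - U(v)/G(v)$, and $U \leq U^*$
by~\eqref{eq:fpa-utility}.  By~\eqref{eq:imitate} and~\eqref{eq:slope}, $U$
is non-decreasing and continuous, and it extends continuously by
$U(\ell) = 0 = C\,G(\ell)$.  Given $v$, let $z$ be the largest point of
$[\ell,v]$ with $U(z) = C\,G(z)$.  For $w \in (z,v)$ we have
$U(w) < C\,G(w)$, so~\eqref{eq:imitate} gives
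$U(w+\eps) \geq U(w) + \eps\,G(w)$ for all small $\eps > 0$.  Hence
$U' \geq G$ almost everywhere on $(z,v)$, and
$U(v) \geq C\,G(z) + \int_z^v G \geq U^*(v)$.  So $U = U^*$.
\end{proof}

\end{document}
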